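\documentclass[preprint,amsmath,amssymb,aps,prfluids]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Eff}{\mathcal{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Both sides of the mirror: exact critical efficiency and dissipative singular solutions of reversible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the reversible Navier-Stokes equations on log-lattices suggest that the efficiency $\Eff$, the stored energy measured in units set by the force, controls a transition from viscous flows to singular inviscid ones. We prove that such a transition exists and locate it exactly. On the three-dimensional golden lattice, with an explicit force on the lowest shell, the threshold is $\Eff_*=\sqrt{3(3+\phi)}/(\pi\phi^2)$. Below it, every regularized solution relaxes to a laminar state, unless it starts from the mirror image of that state. At every efficiency above it, there are smooth solutions that blow up with any prescribed spectral index $h_b\in(1/3,1)$. A friction at small scales continues them for all time as dissipative Euler solutions of index $(1-h_b)/2$, and the continuation depends on the friction. These blow-ups have negative viscosity, and we show that no blow-up with index above $1/3$ can have a positive injected power at the singular time. On the regular Fourier lattice with a helical force, we obtain the exact threshold $1/(\pi\sqrt3)$ for global relaxation.
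\end{abstract}

\maketitle

\section{Introduction}

Onsager identified the exponent $1/3$ as the border between ideal flows that conserve energy and those that may dissipate it~\cite{Onsager}. Conservation above this value was proved in~\cite{Eyink,CET}, and flows that lose energy below it were built by convex integration~\cite{Isett,BDSV}. Singularities of the Euler equations from smooth data have recently been announced~\cite{OpenAI,ABC}. Among reduced models, anomalous dissipation is established for the dyadic model~\cite{CFP}, and blow-up for the inviscid GOY and Sabra models~\cite{Kim}. One would like a single dynamics that links viscous flows to both kinds of singular flows. A candidate is given by the reversible Navier-Stokes equations (RNSE), which go back to Gallavotti~\cite{Gallavotti} and in which the viscosity adjusts itself to keep the energy fixed. They display a transition in simulations on regular grids~\cite{Shukla} and on log-lattices (LL)~\cite{CM,Costa23}.

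Costa \emph{et al.}~\cite{Costa25} described this transition numerically in terms of the efficiency $\Eff$. Below a threshold, they find regular viscous flows. Above it, they find blow-ups with spectral index between $1/3$ and $2/3$, which turn after regularization into states of negative mean viscosity and index below $1/3$. They conjecture that these states converge to dissipative Euler solutions, and they leave open their uniqueness and the case of regular lattices. The closest rigorous information that we know of is a lower bound on the efficiency in the inviscid limit, deduced in~\cite{Lopez} from the estimates of Doering and Foias~\cite{DF}. It does not show that a singular phase exists.

In this article, we prove a sharp transition for the full three-dimensional equations and compute the threshold, for one explicit force on each lattice. For arbitrary forces on the LL, we also determine which blow-up profiles with index above $1/3$ and nonzero injection can occur, and we show that singular limits of the regularized RNSE solve the Euler equations. No simulation is used.

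\section{Reversible equations, lattices and regularizations}

\subsection{Reversible Navier-Stokes equations}

Velocity fields are real, divergence-free series $u=\sum_{k\in\LL}\hat u(k)e^{ik\cdot x}$, with scalar product $\ip uv=\sum_k\hat u(k)\cdot\overline{\hat v(k)}$ and norm $\|u\|$. A field is smooth if its coefficients decay faster than any power of $|k|$. We write $A=-\Delta$. The field $B(u,v)$ is obtained from $(u\cdot\nabla)v$ by discarding the modes outside $\LL$ and the gradient part, so that $\ip{B(u,v)}w=-\ip{B(u,w)}v$. The force $f$ is steady, nonzero and has finitely many modes. The RNSE read
\begin{equation}
\partial_tu=\mathcal F(u):=f-B(u,u)-\nu_r[u]Au,\qquad \nu_r[u]=\frac{\eps[u]}{\Omega[u]},
\label{RNS}
\end{equation}
where $\eps[u]=\ip fu$ is the injected power and $\Omega[u]=\|\nabla u\|^2$ is the enstrophy. They conserve $E=\|u\|^2$ and are invariant under $u(t)\mapsto-u(-t)$. Following~\cite{Costa25}, the efficiency is
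\begin{equation}
\Eff=\frac{E}{L_ff_0},\qquad f_0=\|f\|,\qquad \Big(\frac{2\pi}{L_f}\Big)^2=\frac{\|\nabla f\|^2}{3f_0^2}.
\end{equation}
A field is \emph{singular} if $\Omega=\infty$, in which case $\nu_r=0$. An \emph{Euler solution} is a field of bounded energy whose Fourier coefficients obey $\partial_tu=f-B(u,u)$. Its anomalous dissipation $D$ is defined by $\frac12\frac{d}{dt}\|u\|^2=\eps-D$.

The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$. We write $u_{\ge K}$ and $u_{<K}$ for the parts of $u$ with $|k|\ge K$ and $|k|<K$, and $u_j$ for the part with $2^j\le|k|<2^{j+1}$.

\subsection{Lattices and forces}

The regular lattice is $\LL=\mathbb Z^3\setminus\{0\}$, with smallest wavenumber $k_{\min}=1$. The LL is the golden lattice used in~\cite{Costa25},
\[
\LL=\Lambda^3,\qquad\Lambda=\{\pm\phi^n:\ n\ge0\},\qquad\phi=\tfrac12(1+\sqrt5),\qquad k_{\min}=\sqrt3 .
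\]
Three elements of $\Lambda$ add up to zero only if they are, up to order and a common sign~\cite{CM},
\begin{equation}
\phi^n,\quad\phi^{n+1},\quad-\phi^{n+2}\qquad(n\ge0).
\label{triad}
\end{equation}
Each mode therefore belongs to a bounded number of triads, whose members have comparable lengths. On the LL this gives
\begin{equation}
\|B(u,v)_j\|\le C2^j\max_{|l-j|\le2}\|u_l\|\max_{|l-j|\le2}\|v_l\|,\qquad|\ip{B(u,u)}{Au}|\le C\Omega^{3/2}.
\label{local}
\end{equation}

Let $S(x_1,x_2,x_3)=(x_3,x_1,x_2)$, and let $\mathcal S[w](x)=\sum_{l=0}^2S^lw(S^{-l}x)$ be the symmetrization of a field $w$. Put $\mathbf e=(1,-1,0)/\sqrt2$. The exact thresholds will be obtained for the forces
\begin{align}
f&=F\,\mathcal S[\mathbf e\sin(x_1+x_2-x_3)]&&\text{on the LL},\label{fLL}\\
f&=f_0(\sin x_3,\cos x_3,0)&&\text{on the regular lattice}.\label{fT}
\end{align}
In the first case $F>0$, $f_0^2=3F^2/2$ and $L_f=2\pi$. In the second, $L_f=2\pi\sqrt3$. Both forces satisfy $Af=k_{\min}^2f$ and $B(f,f)=0$. The \emph{laminar state} $U=\sqrt E f/f_0$ is thus a stationary solution, with viscosity $\nu_*=f_0/(k_{\min}^2\sqrt E)$.

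\subsection{Regularization protocols}

\subsubsection{Description}

Let $K_N\to\infty$. Let $P_N$ be the projection on a finite symmetric set of modes containing all $|k|<K_N$. We consider three protocols.

(i) \emph{Truncation}: $\partial_tu=P_N\mathcal F(u)$.

(ii) \emph{Friction} at a rate $0\le\gamma_N=o(K_N^2)$, compensated by the viscosity:
\begin{equation}
\partial_tu=P_N[f-B(u,u)]-\nu^NAu-\gamma_Nu_{\ge K_N},\qquad
\nu^N=\frac{\eps[u]-\gamma_N\|u_{\ge K_N}\|^2}{\Omega[u]}.
\label{fric}
\end{equation}

(iii) \emph{Stochastic friction} on the LL, with $K_N=\phi^N$ and $O(N^3)$ retained modes. The truncated flow is interrupted at time intervals $\tau_N\ge K_N^{-a}$, where $a<2$. Each pair of modes $\pm k$ with $|k|\ge K_N$ is then multiplied by a random number $\xi_k$, uniform in $[-1,1]$, and the energy is restored by applying $e^{\sigma A}$ with $\sigma\ge0$. This is the protocol of~\cite{Costa25}, with exact integration between the kicks.

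All three produce fields $u^N$ of constant energy $E_N$ such that
\begin{equation}
\frac d{dt}\Big[e^{-\sigma_N(t)|k|^2}\hat u^N(k)\Big]=e^{-\sigma_N(t)|k|^2}\,\widehat{\mathcal F(u^N)}(k)\qquad(|k|<K_N).
\label{adm}
\end{equation}
Here the bracket is continuous, $\sigma_N\ge0$ is nondecreasing, and $\sigma_N(T)\to0$ for every $T$. Indeed, $\sigma_N=0$ in case (i), and $\dot\sigma_N=\nu_r-\nu^N\le\gamma_N/K_N^2$ in case (ii). In case (iii), $\sigma_N$ is the sum of the successive values of $\sigma$. Each is at most $K_N^{-2}\sum_k|\log|\xi_k||$, because this value restores every modulus. The expectation of $\sigma_N(T)$ is thus $O(N^3K_N^{a-2})$. This is summable, so $\sigma_N(T)\to0$ almost surely.

\subsubsection{Convergence}

Assume that $E_N\to E>0$. Since $|\nu_r[u^N]|\le f_0/\sqrt{E_N}$, the right-hand side of (\ref{adm}) is bounded for each $k$. By the Arzel\`a-Ascoli theorem, all Fourier coefficients converge along a subsequence, locally uniformly in $t\ge0$. We call any limit $u$ obtained in this way a \emph{limit solution}, and we compute its efficiency from the imposed energy $E$. One has $\|u(t)\|^2\le E$, and the inequality is strict when some energy stays at the cutoff.

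\section{Results}

For $0<h<1$, we set $\|u\|_h=\sup_{K\ge1}K^h\|u_{\ge K}\|$ on the LL. This norm is equivalent to $\sup_j2^{jh}\|u_j\|$. We say that $u$ has \emph{spectral index} $h$ if $\|u_{\ge K}\|\asymp K^{-h}$, which is the integrated form of a spectrum $k^{-1-2h}$. Such a field is singular. On the regular lattice, $\|u\|_h$ denotes the H\"older norm. Our main result is the following.

\begin{theorem}\label{main}
For the forces (\ref{fLL}) and (\ref{fT}), set respectively
\[
\Eff_*=\frac{\sqrt{3(3+\phi)}}{\pi\phi^2}\approx0.453,\qquad\Eff_*=\frac1{\pi\sqrt3}\approx0.184 .
\]
\begin{enumerate}
\item[(a)] \emph{Hydrodynamic phase.} Let $\Eff<\Eff_*$, on either lattice, and put $\kappa=f_0E^{-1/2}(1-\Eff/\Eff_*)$. Every limit solution with $u(0)\ne-U$ satisfies $\|u(t)-U\|\le Ce^{-\kappa t}$. For protocols (i) and (ii), it becomes a smooth solution of the RNSE after a finite time, and $\nu_r\to\nu_*>0$. No Euler solution keeps an energy at most $E$ for a time longer than $2/\kappa$.
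\item[(b)] \emph{Singular phase on the LL.} Let $\Eff>\Eff_*$ and $1/3<h_b<1$. There is a smooth solution of the RNSE of efficiency $\Eff$ that blows up in finite time, with a final profile $u_b$ of index $h_b$. For a suitable friction, the solutions of (\ref{fric}) issued from $P_Nu_b$ converge to a global singular Euler solution. On every bounded time interval, $\nu^N$ is negative for large $N$ and tends to zero. The dissipation $D(t)$ is continuous and nonnegative, and it has a positive limit as $t\to\infty$. On an open dense set of times, which contains all large times, $D>0$ and the spectral index is
\begin{equation}
h_{pb}=\frac{1-h_b}2<\frac13 .
\label{hpb}
\end{equation}
The profile $u_b$ can be chosen so that two different frictions give different limits of $D$.
\item[(c)] \emph{Inviscid states on the regular lattice.} Let $\Eff>\Eff_*$. For all large $R$, the RNSE truncated to $|k|\le R$ have a stationary solution of efficiency $\Eff$ with $\nu_r=0$. The corresponding limit solution is $u=0$, which does not relax to $U$.
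\end{enumerate}
\end{theorem}

We write $E_*=L_ff_0\Eff_*$ for the critical energy. Parts (a), (b) and (c) are proved in Sections~\ref{sec:gen}, \ref{sec:fric} and \ref{sec:trunc}. Theorems~\ref{pre}--\ref{stab} below hold for any force.

\subsection{Pre-blow-up solutions}

A blow-up solution is a smooth solution on $[0,t_b)$ whose enstrophy is unbounded as $t\to t_b<\infty$. Its Fourier coefficients have bounded derivatives, so it has a weak limit $u_b$ at $t_b$, which we call its profile. Onsager's exponent turns out to be the critical exponent for the regularity of the RNSE.

\begin{theorem}\label{pre}
Let $1/3<h<1$.
\begin{enumerate}
\item[(a)] On either lattice, a blow-up solution that is bounded in $\|\cdot\|_h$ has $\eps[u_b]\le0$.
\item[(b)] On the LL, every singular field $u_b$ with $\|u_b\|_h<\infty$ and $\eps[u_b]<0$ is the profile of a blow-up solution of energy $\|u_b\|^2$ that is bounded in $\|\cdot\|_h$. If $u_b$ has index $h$, then
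\[
-\nu_r\asymp(t_b-t)^{(1-h)/h},\qquad\|u(t)-e^{-s(t)A}u_b\|_h\to0,\qquad\text{where } s(t)\asymp(t_b-t)^{1/h}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\|u\|_h\le M$, and define $K(t)$ by $\|Au\|=MK^{2-h}$. We claim that
\begin{equation}
\Omega\le CM^2K^{2-2h},\qquad|\ip{B(u,u)}{Au}|\le CM^3K^{3-3h}.
\label{interp}
\end{equation}
For the first bound, use $\|u_j\|\le CM2^{-jh}$ when $2^j\le K$, and bound the remaining enstrophy by $K^{-2}\|Au\|^2$. On the LL, the second bound then follows from (\ref{local}). On the regular lattice, $|\ip{B(u,u)}{Au}|\le C\|\nabla u\|_{L^3}^3$. With smooth Littlewood-Paley blocks, interpolation between $L^\infty$ and $L^2$ gives
\[
\|\nabla u_j\|_{L^3}\le C\min\big\{M2^{j(1-h)},\ M^{1/3}\|Au\|^{2/3}2^{-j(1+h)/3}\big\}.
\]
The sum over $j$ is at most $CMK^{1-h}$, which proves (\ref{interp}).

Suppose that $\eps[u_b]>0$. By (\ref{interp}), $\|Au\|^2/\Omega\ge cK^2$. Near $t_b$, the enstrophy balance therefore gives
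\begin{equation}
\tfrac12\dot\Omega\le CM^3K^{3-3h}-c\,\eps[u_b]K^2+\|Af\|\sqrt E .
\end{equation}
Since $3-3h<2$, the right-hand side is negative for large $K$, and hence for large $\Omega$. The enstrophy stays bounded, which is a contradiction.

(b) We construct a solution that starts from $w_0=-u_b$ and then reverse time. In the variable $s=\int\nu_r\,dt$, the RNSE become
\begin{equation}
w(s)=e^{-sA}w_0+\int_0^se^{-(s-s')A}\,\frac{\Omega[w]}{\eps[w]}\big(f-B(w,w)\big)(s')\,ds'.
\label{duh}
\end{equation}
Let $\omega_j(s)=2^{-jh}/(1+2^j\sqrt s)$ and $s_0\le1$. We work with fields whose coefficients are continuous on $[0,s_0]$, with norm $\|w\|_*=\sup_{j,s}\|w_j(s)\|/\omega_j(s)$. Summation over $j$ and (\ref{local}) give
\[
\Omega[w(s)]\le Cs^{h-1}\|w\|_*^2,\qquad\|B(w,w')_j\|\le Cs^{(h-1)/2}\omega_j(s)\|w\|_*\|w'\|_* .
\]
Moreover, $\|f_j\|\le C\omega_j(s)$, and $e^{-4^j(s-s')}\omega_j(s')\le C\omega_j(s)$ for $s'\le s$.

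Take a ball of small fixed radius around $e^{-sA}w_0$. For small $s_0$, one has $\eps[w]\ge\eps[w_0]/2>0$ on this ball. The integral term of (\ref{duh}) and its Lipschitz constant are then bounded by
\[
C\int_0^{s_0}s^{3(h-1)/2}\,ds=C's_0^{(3h-1)/2}.
\]
This is finite and small because $h>1/3$, so (\ref{duh}) has a fixed point.

The fixed point is smooth for $s>0$. Indeed, if $\|w_j\|\le C2^{-jp}$ on an interval, with $p>1$, then $B(w,w)_j$ obeys the same bound, and Duhamel's formula improves $p$ to $p+2$ at later times. We may start from $p=1+h$.

The time $t'(s)=\int_0^s(\Omega/\eps)\,ds'$ is finite and increasing, and $w$ solves the RNSE as a function of $t'$. As $s\to0$, $w$ tends to $w_0$ in the energy norm, and $\Omega[w]\to\infty$ by Fatou's lemma. The required solution is $u=-w$, with $t=t_b-t'$. Finally, if $w_0$ has index $h$, then $\Omega[e^{-sA}w_0]\asymp s^{h-1}$. The integral term has enstrophy $O(s^{3h-1}s^{h-1})$. Hence $\Omega[w]\asymp s^{h-1}$ and $t'\asymp s^h$, which gives the rates.
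\end{proof}

Part (a) restricts the interpretation of the positive-viscosity blow-ups reported in~\cite{Costa25}. Either the injected power vanishes at $t_b$, or the measured indices above $1/3$ do not hold uniformly up to $t_b$.

\subsection{Post-blow-up solutions for a general protocol}\label{sec:gen}

We first identify the equation obeyed by limit solutions.

\begin{theorem}\label{limit}
On the LL, every limit solution satisfies $\partial_tu=f-B(u,u)-\nu(t)Au$ for some bounded function $\nu$. This function vanishes at almost every time at which $u(t)$ is singular or $\|u(t)\|^2<E$.

In particular, a limit solution that is singular at almost all times is an Euler solution. If its injected power has a positive long-time mean, then $D$ has the same mean, and $\|u\|_h$ is unbounded for every $h>1/3$.
\end{theorem}

\begin{proof}
Along a subsequence, $\nu_r[u^N]$ has a weak-$*$ limit $\nu$ in $L^\infty$. Each coefficient of $B$ is a finite sum, so we may pass to the limit in the integral form of (\ref{adm}). If $u(t)$ is singular, then $\Omega[u^N(t)]\to\infty$ by Fatou's lemma. The same holds if $\|u(t)\|^2<E$, because $\liminf\Omega[u^N(t)]\ge K^2(E-\|u(t)\|^2)$ for every $K$. At all these times $\nu_r[u^N]\to0$, and dominated convergence gives $\nu=0$ almost everywhere on this set.

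Since the energy is bounded, $\eps$ and $D$ have the same mean. So does the flux $\Pi_K=\ip{B(u,u)}{u_{<K}}$, for $K$ beyond the forced modes. Only triads that straddle $K$ contribute to $\Pi_K$, whence $|\Pi_K|\le CK^{1-3h}\|u\|_h^3$. A bound on $\|u\|_h$ with $h>1/3$ would force the mean to vanish.
\end{proof}

Thus the conjecture of~\cite{Costa25} holds, with dissipation understood in the mean, for every limit that keeps a singular spectrum and a positive mean injection. We now show that such limits cannot exist at low efficiency. For a smooth field $V$, let
\[
G(V)=\sup_{\zeta\ne0}\frac{\ip{B(\zeta,\zeta)}V}{\|\zeta\|^2}\ \ge0 .
\]

\begin{theorem}\label{stab}
On either lattice, let $U$ be a smooth stationary solution with energy $E$ and viscosity $\nu_*$, such that $\kappa:=\nu_*k_{\min}^2-G(U)>0$. For every limit solution of imposed energy $E$, the overlap $m=\ip uU/E$ satisfies $\dot m\ge\kappa(1-m^2)$. If $u(0)\ne-U$, then
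\begin{equation}
\|u(t)-U\|^2\le4E\,\frac{1-m(0)}{1+m(0)}\,e^{-2\kappa t}.
\label{relax}
\end{equation}
For protocols (i) and (ii), $u$ is then a smooth solution of the RNSE after a finite time, and $\nu_r\to\nu_*$. For any force, such a state $U$ exists at all sufficiently small efficiencies.
\end{theorem}

The condition $\kappa>0$ is a classical energy stability criterion~\cite{Serrin}. The classical proof does not apply here, because $\nu_r$ may be small or negative. It is replaced by the identity
\begin{equation}
\ip{\mathcal F(u)}U=\nu_*\|\nabla(U-\rho u)\|^2-\ip{B(u-\rho U,u-\rho U)}U,\qquad\rho=\frac{\nu_r[u]}{\nu_*},
\label{H}
\end{equation}
which holds for both signs of the viscosity. Since $u$ and $U$ have the same energy, the fields $U-\rho u$ and $u-\rho U$ have the same norm, and the first term controls the second. The full proof is in Appendix~\ref{app:stab}. The constant $G$ is bounded in Appendix~\ref{app:triads}, with the following result.

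\begin{lemma}\label{G}
The forces (\ref{fLL}) and (\ref{fT}) satisfy $G(f)\le f_0^2/E_*$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
For the laminar state, Lemma~\ref{G} gives $\nu_*k_{\min}^2-G(U)\ge f_0E^{-1/2}(1-E/E_*)$, so Theorem~\ref{stab} applies. For an Euler solution with energy at most $E$, the lemma gives $\dot\eps=f_0^2-\ip{B(u,u)}f\ge f_0^2(1-E/E_*)$. Since $|\eps|\le f_0\sqrt E$, this lasts at most a time $2/\kappa$.
\end{proof}

\subsection{Post-blow-up solutions via friction}\label{sec:fric}

We prove Theorem~\ref{main}(b) on an exactly invariant subspace of the LL. It consists of three planar flows, each of which advects a velocity component normal to its plane. Passive components are a known route to anomalous dissipation~\cite{BDL}, and dissipative linear chains were studied in~\cite{MSV}. The task here is to fit such a chain in the lattice with no additional force, at an energy arbitrarily close to $E_*$.

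\subsubsection{An invariant chain}

Write $[a,b]$ for the wave vector $(a,a,b)$, which is orthogonal to $\mathbf e$. Define $k_n$ and $q_n=k_{n+1}-k_n$ by
\begin{equation}
\begin{array}{c|cccccc}
n&0&1&2&3&4&5\\ \hline
k_n&[1,-1]&[\phi^2,\phi]&[\phi,\phi^3]&[\phi^2,\phi^5]&[\phi,\phi^7]&[\phi^2,-\phi^8]\\
q_n&[\phi,\phi^2]&[-1,\phi^2]&[1,\phi^4]&[-1,\phi^6]&[1,-\phi^9]&[-\phi^4,-\phi^7]
\end{array}
\label{table}
\end{equation}
and by $k_{n+2}=-\phi^2k_n$, $q_{n+2}=-\phi^2q_n$ for $n\ge4$. Let $\mathbf t_n$ be the unit vector orthogonal to $\mathbf e$ and $q_n$ for which $g_n:=-\mathbf t_n\cdot k_n/2$ is positive. Then $g_n=|k_n\times q_n|/(2|q_n|)\asymp\phi^n$, and
\begin{equation}
g_0=\frac{\phi^2}{\sqrt{2(3+\phi)}},\qquad E_*=\frac{3F}{g_0}.
\label{g0}
\end{equation}
We consider the fields
\begin{equation}
u=\mathcal S\Big[\sum_{n\ge0}\big(\theta_n\,\mathbf e\sin(k_n\cdot x)+v_n\,\mathbf t_n\sin(q_n\cdot x)\big)\Big].
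\label{ansatz}
\end{equation}
They have $\|u\|^2=\frac32(|\theta|^2+|v|^2)$ and $\eps=\frac32F\theta_0$, where $|\cdot|$ is the $\ell^2$ norm.

\begin{lemma}\label{inv}
For the force (\ref{fLL}), the field $f-B(u,u)-\nu Au$ is again of the form (\ref{ansatz}). The resulting equations are
\begin{equation}
\dot v_n=-\nu|q_n|^2v_n,\qquad
\dot\theta_n=c_{n-1}\theta_{n-1}-c_n\theta_{n+1}-\nu|k_n|^2\theta_n+F\delta_{n0},
\label{chain}
\end{equation}
where $c_n=g_nv_n$ and $c_{-1}=0$.
\end{lemma}

The proof is in Appendix~\ref{app:triads}. The value of $E_*$ can be read from (\ref{chain}). A stationary inviscid state needs $g_0v_0\theta_1=F$, and this costs at least the energy $3F/g_0$.

For $\nu=0$, the coefficients $c_n$ are constant. We take $c_0>0$, $c_1\ge0$ and $c_n=\mu r^{2n}$ for $n\ge2$, with $\mu>0$ and $r>1$. Like a Jacobi matrix in the limit circle case~\cite{Akhiezer}, this chain needs a boundary condition at infinity. Put $y_n=r^n\theta_n$ and fix $z>0$. We call an inviscid solution a \emph{$z$-solution} if, for some function $X$,
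\[
y_{2j}(t)\to X(t),\qquad y_{2j+1}(t)\to zX(t)\qquad(j\to\infty),
\]
locally uniformly in time. The flux through link $n\ge2$ is $c_n\theta_n\theta_{n+1}=(\mu/r)y_ny_{n+1}$, so a $z$-solution satisfies
\begin{equation}
\frac12\frac d{dt}|\theta|^2=F\theta_0-\frac{\mu z}rX^2,\qquad D=\frac{3\mu z}{2r}X^2 .
\label{bal}
\end{equation}
A stationary $z$-solution $\theta^*$ is given by
\begin{equation}
X^*=\frac{c_1F}{c_0\mu rz},\quad\theta_0^*=\frac{c_1X^*}{c_0r^2},\quad\theta_1^*=\frac F{c_0},\quad y^*_{2j}=X^*,\quad y^*_{2j+1}=zX^*\quad(j\ge1).
\label{stat}
\end{equation}

\begin{lemma}\label{lin}
Finitely supported data launch exactly one $z$-solution $\theta$, and it has the following properties.
\begin{enumerate}
\item[(a)] For even $N$, let $\vartheta^N$ solve the inviscid chain on $0\le n\le N$ with the same data, the term $c_N\theta_{N+1}$ being replaced by $(zc_N/r)\theta_N$. Then $\vartheta^N\to\theta$ in $\ell^2$, locally uniformly in time.
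\item[(b)] If $c_1>0$, then $|\theta-\theta^*|$ is nonincreasing and tends to zero, $X\to X^*$, and $X$ vanishes identically on no interval.
\item[(c)] If $c_1=0$, the norm of the tail $(\theta_n)_{n\ge2}$ is nonincreasing and tends to zero. Unless it is zero initially, it is below its initial value for all $t>0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:chain}.

\subsubsection{Choice of the profile}

Let $E>E_*$, and put
\[
\delta=\tfrac13(E-E_*),\qquad\bar\theta=\sqrt{F/g_0},\qquad r=\phi^{(1-h_b)/2}.
\]
We take $v_0=\bar\theta$, so that $F/c_0=\bar\theta$ and $E_*=3\bar\theta^2$. For $n\ge2$ we have $v_n=\mu r^{2n}/g_n\asymp\phi^{-nh_b}$, and we fix $\mu$ by $\sum_{n\ge2}v_n^2=\delta$. For small $\alpha>0$ and $c_1>0$, let $u_b$ be the field (\ref{ansatz}) with these $v_n$, with $v_1=c_1/g_1$, and with
\[
\theta(0)=(-\alpha,\bar\theta,\beta,0,0,\dots),\qquad\beta^2=\delta-\alpha^2-v_1^2 .
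\]
This field has energy $E$, index $h_b$ and negative injection. By Theorem~\ref{pre}(b), it is the profile of a blow-up of efficiency $\Eff$. From now on, time is counted from $t_b$.

Let $t_0=1/c_0$. We claim that $\alpha$ and $c_1$ can be chosen so that the $z$-solution satisfies
\begin{equation}
\theta_0\le-\alpha/3\ \text{ on }[0,t_0],\qquad\sup_{t\ge t_0}|\theta(t)|<|\theta(0)| .
\label{gap}
\end{equation}
Consider first $c_1=0$. Then $\theta_0=-\alpha\cos c_0t$ and $\theta_1=\bar\theta-\alpha\sin c_0t$. The tail has norm $\beta\varrho(t)$, where $\varrho$ does not depend on $\alpha$. By Lemma~\ref{lin}(c), $\varrho(t_0)<1$ and $\varrho$ decreases to zero. Choose $\alpha$ so small that
\begin{equation}
(\bar\theta+2\alpha)^2+\beta^2\varrho(t_0)^2<\bar\theta^2+\beta^2,
\label{alpha}
\end{equation}
and then $T_0\ge t_0$ such that $\beta\varrho(T_0)\le\alpha$. Both inequalities in (\ref{gap}) hold with a margin up to time $T_0$.

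Now switch on $c_1$. This changes the data by $O(c_1^2)$ and adds an operator of norm $c_1$ to the chain. By the energy balance for the difference, the solution changes by $O(c_1)$ on $[0,T_0]$. Also $\theta^*=(0,\bar\theta,0,\dots)+O(c_1)$. For $t\ge T_0$, Lemma~\ref{lin}(b) therefore gives
\[
|\theta(t)|\le|\theta^*|+|\theta(T_0)-\theta^*|\le\bar\theta+\sqrt2\,\alpha+O(c_1).
\]
Together with (\ref{alpha}), this proves (\ref{gap}) for small $c_1$. The same $\alpha$ and $c_1$ can serve any finite set of values of $z$.

\subsubsection{Convergence of the regularized solutions}

For even $N\ge6$, we use (\ref{fric}) with
\begin{equation}
K_N=K:=|k_N|,\qquad\gamma_N=zc_N/r\asymp K^{1-h_b},\qquad P_N\text{ the projection on }|k|\le K^2 .
\label{choice}
\end{equation}
By (\ref{table}), $|k_n|<K$ holds exactly for $n<N$, and so does $|q_n|<K$. By Lemma~\ref{inv}, the solution $u^N$ issued from $P_Nu_b$ has the form (\ref{ansatz}), with amplitudes $\theta_n^N$ and $v_n^N$. Set $s(t)=-\int_0^t\nu^Ndt'$. For the retained modes,
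\begin{equation}
v_n^N(t)=v_n\exp\big(s(t)|q_n|^2-\gamma_Nt\,\mathbf 1_{n\ge N}\big).
\label{vN}
\end{equation}

Fix $T>0$. Initially $\nu^N<0$. Let $t_N$ be the first zero of $\nu^N$ in $[0,T]$, or $t_N=T$ if there is none. On $[0,t_N]$, the function $s$ is nonnegative and increasing. The largest retained $q_n$ has $|q_n|\asymp K^2$ and $v_n\asymp K^{-2h_b}$. Its amplitude is bounded by the energy, so (\ref{vN}) gives
\begin{equation}
0\le s(t)\le CK^{-4}(\gamma_NT+\log K)\le CK^{-3-h_b}\qquad(t\le t_N).
\label{sb}
\end{equation}

The amplitudes $(\theta_n^N)_{n\le N}$ obey the finite chain of Lemma~\ref{lin}(a) up to three error terms. We show that their norms have vanishing integrals over $[0,t_N]$.
\begin{itemize}
\item The coefficients $c_n$ with $n<N$ are changed by at most $CK^{1-h_b}K^2s\le CK^{-2h_b}$.
\item The viscous term has integral at most $CK^2s(t_N)\to0$.
\item The last equation contains $g_Nv_N^N\theta^N_{N+1}$, where $g_Nv_N^N\le C\gamma_Ne^{-\gamma_Nt}$. Times $t\ge\gamma_N^{-1/2}$ contribute $o(1)$. Earlier times contribute at most $C\sup_{t\le\gamma_N^{-1/2}}|\theta^N_{N+1}|$. For fixed $L$, the modes $|k|<L$ have bounded derivatives, so conservation of energy bounds this supremum by $\|(u_b)_{\ge L}\|+o(1)$. Since $L$ is arbitrary, it tends to zero.
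\end{itemize}
The homogeneous finite chain does not increase the $\ell^2$ norm. Duhamel's formula and Lemma~\ref{lin}(a) then show that $(\theta_n^N)_{n\le N}-\theta\to0$ in $\ell^2$, uniformly on $[0,t_N]$. By (\ref{vN}) and (\ref{sb}), the same holds for $(v_n^N)_{n<N}-v$. Conservation of energy now gives
\begin{equation}
\|u^N_{\ge K}(t)\|^2=\tfrac32\big(|\theta(0)|^2-|\theta(t)|^2\big)+o(1).
\label{bath}
\end{equation}

We can now examine the numerator of $\nu^N$ in (\ref{fric}), for large $N$ and $t\le t_N$. If $t\le t_0$, it is negative because $\eps<0$ by (\ref{gap}). If $t\ge t_0$, it is negative because (\ref{bath}) is bounded below by a positive constant, while $\gamma_N\to\infty$. Hence $\nu^N$ has no zero on $[0,T]$, and the convergence holds on this whole interval. Moreover, $\Omega[u^N]\ge\sum_{n<N}|q_n|^2v_n^2\to\infty$, so that
\[
|\nu^N|\le\frac{f_0\sqrt E}{\Omega[u^N]}+\frac{\gamma_N}{K^2}\to0 .
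\]

The limit is the field (\ref{ansatz}) with amplitudes $v$ and $\theta(t)$. By Lemma~\ref{inv}, it is a singular Euler solution. Its dissipation is given by (\ref{bal}). Whenever $X(t)\ne0$, one has $D>0$ and $|\theta_n|\asymp r^{-n}$ for large $n$, which gives the index (\ref{hpb}). By Lemma~\ref{lin}(b), this happens on an open dense set containing all large times, and
\begin{equation}
\lim_{t\to\infty}D(t)=\frac{3c_1^2\bar\theta^2}{2\mu r^3z}>0 .
\end{equation}
Two values of $z$ give two different limits for the same profile. This completes the proof of Theorem~\ref{main}(b). \qed

The same subspace contains stationary dissipative states with no energy left at the cutoff. Take $\theta=\theta^*$, $v_0=\bar\theta$, $c_1=\mu^2$ and any $h_b\in[1/3,1)$. The energy depends continuously on $\mu$, tends to $E_*$ as $\mu\to0$, and is unbounded. At every $\Eff>\Eff_*$, there are thus stationary Euler solutions of energy exactly $E$, with $D>0$ and any prescribed index in $(0,1/3]$. This includes the Kolmogorov value. Their truncations to $|k|\le|k_N|$ are stationary solutions of (\ref{fric}), with the friction $\gamma_N$ acting on the outermost modes only.

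\subsection{Inviscid solutions via truncation on the regular lattice}\label{sec:trunc}

We turn to Theorem~\ref{main}(c), where $E_*=2f_0$. As in convex integration, we balance the force by the Reynolds stress of fast waves. Let $P$ be the projection on $|k|\le R$. Let $K$, $K'$ and $M$ be the integer parts of $0.6R$, $0.82R$ and $0.57R$. For large $R$,
\begin{equation}
2K,\ 2K',\ 2M>R,\qquad K^2+K'^2>R^2>K'^2+M^2 .
\label{KKM}
\end{equation}
The first wave is
\[
w=\sqrt{2f_0}\,\cos\Phi\ (-\cos x_3,\ \sin x_3,\ 1),\qquad\Phi=K(x_1+\sin x_3).
\]
It is divergence-free, has energy $2f_0$, and satisfies $(w\cdot\nabla)w=(1+\cos2\Phi)f$. Since $2K>R$, this gives $PB(w,w)=f$.

A shift of contour bounds the $l$-th Fourier coefficient of $e^{iK\sin x_3}$ by $e^{K\sinh1-|l|}$. The modes of $w$ removed by $P$ have $|k_3|\ge0.8R$, and $0.6\sinh1<0.8$. Hence $w-Pw$ is exponentially small in $R$, and so is the residual
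\[
g=f-PB(Pw,Pw).
\]
This residual is a horizontal trigonometric polynomial in $x_3$, with zero mean and degree at most $R$.

A second wave cancels $g$ and carries the remaining energy. We take
\[
\tilde w=2\,\mathrm{Re}\big[b(x_3)e^{iK'x_2}\big],\qquad
b=\eta e^{-iMx_3}\Big(\chi,\ \frac{M(1+\psi)+i\psi'}{K'},\ 1+\psi\Big),
\]
where $\eta>0$ and $\chi,\psi$ are complex trigonometric polynomials with frequencies in $[1,R]$. This field is divergence-free. By (\ref{KKM}), it satisfies $P\tilde w=\tilde w$, and $P$ removes its interactions with $Pw$. Moreover,
\begin{align*}
PB(\tilde w,\tilde w)&=2\,\partial_3\mathrm{Re}\,(\bar b_3b_1,\ \bar b_3b_2,\ 0)\\
&=2\eta^2\,\partial_3\mathrm{Re}\Big(\chi,\ \frac{2M\psi+i\psi'}{K'},\ 0\Big)+\text{terms quadratic in }(\chi,\psi).
\end{align*}
The operator $2M+i\partial_3$ multiplies $e^{ilx_3}$ by $2M-l\ge1$. The linear part is therefore a real-linear bijection onto the space containing $g$. Its inverse and the quadratic part have norms bounded by a power of $R$. For large $R$, the contraction principle gives an exponentially small solution $(\chi,\psi)$ of $PB(\tilde w,\tilde w)=g$. It depends continuously on $\eta$ in any fixed compact subset of $(0,\infty)$.

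The field $u=Pw+\tilde w$ satisfies $PB(u,u)=f$ and $\eps[u]=0$. It is thus stationary, with $\nu_r=0$. Its energy is $2f_0+2\eta^2(1+M^2/K'^2)+o(1)$, which equals the given $E>2f_0$ for a suitable $\eta$. All its modes have $|k|\ge K$, so the limit solution is zero. This proves Theorem~\ref{main}(c). \qed

Since $u=0$ does not solve the forced Euler equations, Theorem~\ref{limit} does not extend to the regular lattice without a further hypothesis.

\section{Discussion}

We have shown that the efficiency controls a sharp transition of the reversible equations. Below $\Eff_*$, the overlap with the laminar state increases for both signs of the viscosity, and any singular episode is transient. Above $\Eff_*$ on the LL, a smooth flow can blow up with a non-dissipative index and then remain singular and dissipative forever. The regularized solutions have negative viscosity, and their limit has an index below $1/3$, as in the simulations of~\cite{Costa25}. The two indices obey $h_b+2h_{pb}=1$, which is the Obukhov-Corrsin relation for a passive scalar~\cite{DEIJ}, so they meet at the Kolmogorov value. The friction survives in the limit as a boundary condition at infinite wavenumber. This answers the uniqueness question of~\cite{Costa25} in the negative. Related behavior of inviscid limits in shell models is studied in~\cite{Mailybaev}.

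These results have definite limits. The exact thresholds concern the lowest-shell forces (\ref{fLL}) and (\ref{fT}). They do not give the value $7.3$, or the cubic law for the viscosity, measured in~\cite{Costa25} with another force. The threshold marks the onset of persistent inviscid solutions, and we do not claim that typical data reach them, since the laminar state exists at every efficiency. The continuation in Theorem~\ref{main}(b) uses a deterministic friction on a wide band, whereas Theorem~\ref{limit} and the bound (\ref{relax}) also cover the stochastic protocol. Two questions remain open. The first is whether a blow-up with positive injection exists, which Theorem~\ref{pre} allows only for $h\le1/3$. The second is whether the reversible protocol selects dissipative Euler solutions on the regular lattice when the initial data are fixed.

\appendix

\section{Stability of the laminar state}\label{app:stab}

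We prove Theorem~\ref{stab}.

\emph{The identity.} Since $f=\nu_*AU+B(U,U)$, we have $\mathcal F(u)=\nu_*A(U-\rho u)+B(U,U)-B(u,u)$. Using $\ip{\mathcal F(u)}u=0$, we get
\[
\ip{\mathcal F(u)}U=\ip{\mathcal F(u)}{U-\rho u}=\nu_*\|\nabla(U-\rho u)\|^2-\rho\ip{B(U,U)}u-\ip{B(u,u)}U .
\]
For $\zeta=u-\rho U$, antisymmetry gives
\[
\ip{B(\zeta,\zeta)}U=\ip{B(\zeta,u)}U=\ip{B(u,u)}U+\rho\ip{B(U,U)}u .
\]
This proves (\ref{H}).

\emph{Relaxation.} Apply (\ref{H}) to $u^N$, and put $d^N=U-\rho u^N$ and $m_N=\ip{u^N}U/E$. Since $\rho$ is bounded and $E_N\to E$, both $\|d^N\|^2$ and $\|u^N-\rho U\|^2$ equal $E[(\rho-m_N)^2+1-m_N^2]+o(1)$. Poincar\'e's inequality then gives
\begin{equation}
\ip{\mathcal F(u^N)}U\ge\frac{\kappa}{k_{\min}^2}\|\nabla d^N\|^2-o(1)\ge\kappa E(1-m_N^2)-o(1).
\label{Hineq}
\end{equation}
Test (\ref{adm}) against $U_{<K}$, and let $N\to\infty$ and then $K\to\infty$. Because $U$ is smooth, $\ip{\mathcal F(u^N)}{U_{\ge K}}\to0$ uniformly in $N$ and $t$. Hence
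\begin{equation}
E\,[m(t_2)-m(t_1)]=\lim_{N}\int_{t_1}^{t_2}\ip{\mathcal F(u^N)}U\,dt .
\label{mlim}
\end{equation}
Thus $m$ is Lipschitz and $\dot m\ge\kappa(1-m^2)$ almost everywhere. If $u(0)\ne-U$, then $m(0)>-1$, and $(1-m)/(1+m)$ decays at least like $e^{-2\kappa t}$. Since $\|u-U\|^2\le2E(1-m)$, we obtain (\ref{relax}).

\emph{Regularity.} Consider (\ref{fric}), which includes truncation. Fix a small $\delta>0$, and $t_1$ such that $1-m\le\delta$ for $t\ge t_1$. For any $T>t_1+2$ and large $N$, we have $\|u^N-U\|^2\le3E\delta$ on $[t_1,T]$. By (\ref{Hineq}) and (\ref{mlim}), there is a time in $[t_1,t_1+1]$ at which $\|\nabla d^N\|^2\le C\delta$. At that time $\rho=1+O(\sqrt\delta)$, and so $\Omega[u^N]<4\Omega[U]$.

As long as $\Omega[u^N]\le4\Omega[U]$, one has $\nu^N\ge\nu_*/5$. On both lattices, it follows that
\[
\tfrac12\dot\Omega\le-\tfrac15\nu_*\|Au^N\|^2+C\Omega^{3/4}\|Au^N\|^{3/2}+f_0\|Au^N\| .
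\]
If $\Omega[u^N]$ reached $4\Omega[U]$, we would have
\[
\|A(u^N-U)\|\ge\frac{\|\nabla(u^N-U)\|^2}{\|u^N-U\|}\ge\frac{\Omega[U]}{\sqrt{3E\delta}},
\]
and hence $\dot\Omega<0$ for small $\delta$. This level is therefore never reached.

On $[t_1+1,T]$, the enstrophy is thus bounded and the viscosity is bounded below. The friction only decreases Sobolev norms. The usual parabolic estimates for strong solutions~\cite{CF}, which on the LL follow from (\ref{local}), bound every Sobolev norm on $[t_1+2,T]$, uniformly in $N$ and $T$. The limit is then a smooth solution of the RNSE. By interpolation with (\ref{relax}), it tends to $U$ in every Sobolev norm, so $\nu_r\to\nu_*$.

\emph{Small efficiency.} For large $\nu$, the map $V\mapsto\nu^{-1}A^{-1}(f-B(V,V))$ is a contraction on a ball of radius $C/\nu$ in $H^3$. Its fixed point $U_\nu$ is smooth, nonzero and continuous in $\nu$. It is a stationary solution of the RNSE with viscosity $\nu$, and $G(U_\nu)\le C/\nu$, so $\kappa>0$. The energies $\|U_\nu\|^2$ cover an interval $(0,E_0)$. \qed

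\section{Triad computations}\label{app:triads}

\begin{proof}[Proof of Lemma~\ref{G}]
For the force (\ref{fT}), $\ip{B(\zeta,\zeta)}f$ is the mean of $-\zeta_3\,\zeta\cdot\partial_3f$. The vector $\partial_3f$ is horizontal and has length $f_0$. The mean is thus at most $f_0\|\zeta\|^2/2$, as claimed.

For the force (\ref{fLL}), consider a triad $k+p+q=0$ with $k\in\{\pm1\}^3$. By (\ref{triad}), $\{p_l,q_l\}=\{\phi k_l,-\phi^2k_l\}$ for each component $l$. Hence $p$ determines both $k$ and $q$, and the pairs $\{p,q\}$ are disjoint. For forced $k$, the coefficient $\hat f(k)$ has modulus $F/2$ and is parallel to a real unit vector $\mathbf e_k$. The contribution of a pair to $\ip{B(\zeta,\zeta)}f$ has modulus at most $\frac F2|Q|$, where
\[
Q=(\hat\zeta(p)\cdot k)(\hat\zeta(q)\cdot\mathbf e_k)+(\hat\zeta(q)\cdot k)(\hat\zeta(p)\cdot\mathbf e_k).
\]
Each $k$ has four pairs. One is parallel to $k$ and gives $Q=0$. The other three have
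\[
|p|^2=2\phi^2+\phi^4,\qquad|q|^2=\phi^2+2\phi^4,\qquad|p\times k|=\sqrt2\,\phi^3=2g_0|p| .
\]
Their planes contain $k$ and one coordinate axis each, and they meet at angles $\pi/3$. The vector $\mathbf e_k$ is normal to one of them.

Let $\mathbf n$ be the unit normal of the plane, and let $\omega\in\{0,\pi/3\}$ be its angle with $\mathbf e_k$. Write $\hat\zeta(p)=a_p\,\mathbf n\times p/|p|+b_p\mathbf n$, and similarly for $q$. Using $|q|^2-|p|^2=\phi^3$, we find
\[
|Q|=2g_0\Big|\cos\omega\Big(a_pb_q-\frac{|p|}{|q|}b_pa_q\Big)\pm\sin\omega\,\frac{\phi^3}{\sqrt3\,|q|}\,a_pa_q\Big| .
\]
For $\omega=0$, the bilinear form between the bars has norm $1$. For $\omega=\pi/3$, the squares of its coefficients add up to $\frac14+(|p|^2+\phi^6)/(4|q|^2)$. This is less than $1$, because $|p|^2+\phi^6<31$ and $|q|^2>16$. In all cases, $|Q|\le g_0(|\hat\zeta(p)|^2+|\hat\zeta(q)|^2)$. Summing over the disjoint pairs and using (\ref{g0}), we get $G(f)\le Fg_0/2=f_0^2/E_*$.
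\end{proof}

\begin{proof}[Proof of Lemma~\ref{inv}]
We say that $[\pm\phi^i,\pm\phi^j]$ has exponents $(i,j)$. For $n\ge4$, the exponents of $k_n$ are $(n-3,n+3)$. Those of $q_n$ are $(n-4,n+5)$ for even $n$, and $(n-1,n+2)$ for odd $n$. By (\ref{triad}), two modes can interact only if their exponents differ by $1$ or $2$ in every component.

\emph{Modes of different planes.} After a cyclic permutation, two such modes are $(a,a,b)$ and $(b',a',a')$, where $[a,b]$ and $[a',b']$ are among the $\pm k_n,\pm q_n$. Suppose that their sum is in $\LL$. Then
\begin{equation}
|i-j'|,\ |i-i'|,\ |j-i'|\in\{1,2\}.
\label{cross}
\end{equation}
If $i=0$, we may assume $a=1$, and (\ref{triad}) forces $a',b'\in\{\phi,-\phi^2\}$. No vector of the list has this form. Hence $i\ge1$, and likewise $i'\ge1$. Condition (\ref{cross}) also excludes the modes with $j-i\ge5$. The remaining exponents are $(1,2)$, $(2,1)$, $(1,3)$, and pairs $(i,i+3)$ with $i\ge2$.

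If $(i,j)$ is of the last kind, then $i'\ge3$, so $(i',j')$ is of the last kind too. But then $(j-i')+(j'-i)=6$, which contradicts (\ref{cross}). The same holds with the two modes exchanged. For any two of the first three pairs, equal or not, one of the differences in (\ref{cross}) is zero. Different planes therefore do not interact.

\emph{Modes of one plane.} Since $\mathbf e\cdot\nabla$ vanishes on these modes, every interaction involves some $q_n$. Inspection of the exponents leaves the pairs $(q_n,k_n)$ and $(q_n,k_{n+1})$, together with
\[
(q_0,q_2),\qquad(q_3,k_5),\qquad(q_5,k_3),\qquad(q_n,q_{n+2})\ \ (n\ge4).
\]
Neither of $q_0\pm q_2$ is in $\LL$. The other additional pairs consist of parallel wave vectors, which do not interact by incompressibility. In $-(u\cdot\nabla)u$, the pairs $(q_n,k_n)$ and $(q_n,k_{n+1})$ produce
\[
c_n\theta_n\,\mathbf e\,\big[\sin(k_{n+1}\cdot x)-\sin((k_n-q_n)\cdot x)\big]
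+c_n\theta_{n+1}\,\mathbf e\,\big[\sin((k_{n+1}+q_n)\cdot x)-\sin(k_n\cdot x)\big].
\]
By (\ref{table}), each of the vectors $k_n-q_n$ and $k_{n+1}+q_n$ has a component of modulus $\phi^{-1}$ or $\phi^l(1+\phi^2)$, and is discarded. The only exception is $k_1+q_0=\phi^3(1,1,1)$. This vector is fixed by $S$, and its three contributions cancel because $\mathbf e+S\mathbf e+S^2\mathbf e=0$. The remaining terms give (\ref{chain}).
\end{proof}

\section{The inviscid chain}\label{app:chain}

We prove Lemma~\ref{lin}.

\emph{Existence and uniqueness.} The homogeneous finite chain does not increase the norm. Hence $|\vartheta^N(t)|\le C(1+t)$ and $|\dot\vartheta^N(t)|\le|\dot\vartheta^N(0)|\le C$, uniformly in $N$. Put $y_n=r^n\vartheta^N_n$ and $y_{N+1}=zy_N$. The equations for $3\le n\le N$ read
\begin{equation}
y_{n-1}-y_{n+1}=\mu^{-1}r^{1-n}\,\dot\vartheta^N_n=\mu^{-1}r^{1-2n}\,\dot y_n .
\label{rec}
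\end{equation}
It follows that, uniformly in $t$ and $N$,
\begin{equation}
|y_{n+1}-y_{n-1}|\le Cr^{-n},\qquad|y_{2j+1}-zy_{2j}|\le Cr^{-2j}\quad(2\le2j\le N).
\label{unif}
\end{equation}
In particular, $|\vartheta_n^N|\le C(1+t)r^{-n}$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $\ell^2$, locally uniformly in time. The limit inherits (\ref{unif}), so it is a $z$-solution. The difference of two $z$-solutions obeys (\ref{bal}) with $F=0$, so its norm is nonincreasing. This gives uniqueness, part (a), and the monotonicity in (b). When $c_1=0$, the tail is a closed system with the same property, which gives the monotonicity in (c).

\emph{Unique continuation.} We claim that if $X=0$ on a compact interval $I$, then $\theta_n=0$ on $I$ for all $n\ge2$. Let $\mathcal M_n$ be the average over $[t,t+\ell r^{-n}]$, with $\ell>0$ small. For $2\le n\le L$, put
\[
b_n=\max_{l\in\{n,n+1\}}\ \sup_t\,\big|\mathcal M_{n+1}\cdots\mathcal M_L\,y_l(t)\big|,
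\]
where $t$ ranges over the times for which the averages involve only $I$. Since $|\mathcal M_n\dot y|\le2r^n\ell^{-1}\sup|y|$, relation (\ref{rec}) gives
\[
b_{n-1}\le\Big(1+\frac{2r^{1-n}}{\mu\ell}\Big)b_n\qquad(3\le n\le L).
\]
The product of these factors is bounded independently of $L$. Also $b_L\to0$ as $L\to\infty$, because $X=0$ on $I$. Hence $b_2\to0$. The total averaging window has length $O(\ell)$, and $y_2,y_3$ are Lipschitz on $I$. Letting $\ell\to0$ gives $y_2=y_3=0$ on $I$, and (\ref{rec}) then gives the claim.

If $c_1>0$, the equations for $n=2,1,0$ give in turn $\theta_1=0$, $\theta_0=0$ and $F=0$. Thus $X$ cannot vanish on an interval in the forced chain. In the unforced chain, it can do so only if the whole solution vanishes there. If $c_1=0$ and the norm of the tail is constant on $[0,t]$, then $X=0$ there and the tail is zero. This is the strict inequality in (c).

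\emph{Long-time limit.} Let $\eta$ be $\theta-\theta^*$ if $c_1>0$, and the tail if $c_1=0$. It solves an unforced chain, its norm is nonincreasing, and it satisfies (\ref{unif}) uniformly in time. Along some sequence $t_j\to\infty$, the translates $\eta(t_j+\cdot)$ therefore converge in $C([0,1];\ell^2)$ to an unforced $z$-solution of constant norm. By (\ref{bal}), this solution has $X=0$, so it vanishes. Hence $\eta\to0$. Together with (\ref{unif}), this also gives $X\to X^*$. \qed

\end{document}
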